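# Phase mixing with trapping, without action–angle variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadžić, Rein, Schrecker and Straub proved decay of the density, force and potential for linear transport in a potential well with an elliptic stagnation point. We give a short proof of their main theorem and of its radially symmetric companion. Rescaling every orbit to period one turns the solution into a periodic profile that is as regular as the datum, even at the stagnation point. Every estimate then follows from one elementary bound for a one-dimensional oscillatory integral. The proof also removes the logarithmic losses from both theorems.

## 1. Introduction

### 1.1 Setting

Consider
$$
\partial_t f+\mathcal Df=0,\qquad \mathcal D=w\,\partial_r-\Psi'(r)\,\partial_w .
$$
The energy $E=\frac12w^2+\Psi(r)$ is conserved. The solution lives on the bounded set $\Omega=\{E<E_0\}$, whose radial extent is an interval $(R_-,R_+)$ with $R_->0$. As in [1], up to a constant factor, the datum is
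$$
f_0=\mu\,g_0,\qquad \mu=(E_0-E)^{k-1},\qquad k>\tfrac12 ,
$$
and $f=0$ outside $\Omega$. The density and potential are
$$
\rho_f=\frac{\pi}{r^2}\int f\,dw,\qquad \Delta U_f=4\pi\rho_f,\qquad U_f(t,\infty)=0,
$$
where $\Delta=\partial_r^2+\frac2r\partial_r$.

In [1], $\Psi=-M/r+U_0+\bar L/(2r^2)$, where $U_0$ is the potential of the steady state $\varepsilon(E_0-E)_+^k$. The period $T(E)$ of the orbits is assumed there to satisfy $T'>0$ on $[\min\Psi,E_0]$. We use only the following properties.

- **(A1)** $\Psi(R_\pm)=E_0$. There is $r_*\in(R_-,R_+)$ with $\Psi''(r_*)>0$ and $(r-r_*)\Psi'(r)>0$ on $[R_-,R_+]\setminus\{r_*\}$.
- **(A2)** $\Psi\in C^3[R_-,R_+]\cap C^\infty(R_-,R_+)$, and $|\Psi^{(3+j)}|\lesssim (E_0-\Psi)^{-j}$ for $j=1,2$.
- **(A3)** $T'\neq0$ on $[\min\Psi,E_0]$.

These hold in the setting of [1]. The function $r^2\Psi'=M+r^2U_0'-\bar L/r$ has positive derivative, which gives (A1). The Poisson equation of the steady state reads
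$$
\Psi''+\frac2r\Psi'=\frac{\bar L}{r^4}+\frac c{r^2}(E_0-\Psi)_+^{k+1/2}.
$$
Since $k+\frac12>1$, differentiating it gives (A2). Finally, (A3) is the monotonicity assumption.

We write $\langle t\rangle=1+t$ and $\|g\|_N=\|g\|_{W^{N,\infty}(\Omega)}$. Let $\bar f$ be the time average of $f_0$ over each orbit, and put $\tilde f=f-\bar f$. Averaging is the orthogonal projection onto $\ker\mathcal D$ in $L^2(\Omega,\mu^{-1})$. So the hypothesis $f_0\in(\ker\mathcal D)^\perp$ of [1] says exactly that $\tilde f=f$.

### 1.2 Results

**Theorem A.** *Let $k>\frac12$ and assume (A1)–(A3). For all $t\ge0$ and $r>0$,*
$$
|\rho_{\tilde f}|+|\partial_t\rho_f|\lesssim\|g_0\|_1\,\langle t\rangle^{-\min\{\frac12,\,k-\frac12\}},\tag{1}
$$
$$
|\partial_rU_{\tilde f}|+|\partial_t\partial_rU_f|\lesssim\|g_0\|_2\,\langle t\rangle^{-\min\{\frac32,\,k\}},\tag{2}
$$
$$
|\partial_tU_f|\lesssim\|g_0\|_3\,\langle t\rangle^{-\min\{2,\,k\}},\tag{3}
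$$
$$
|\partial_tU_f|\lesssim\|g_0\|_3\,(r-r_*)^{-1}\langle t\rangle^{-\min\{\frac52,\,k\}}\qquad\text{if }r>r_*.\tag{4}
$$
*The constants depend only on $\Psi$, $E_0$ and $k$.*

In the **radially symmetric case** of [1] there is a further conserved variable $L$, and velocity integrals are taken with respect to $dw\,dL$. The potential is $\Psi_L=-M/r+U_0+L/(2r^2)$ with $M\ge0$. Here $U_0$ is generated by the steady state $\varepsilon(E_0-E)_+^k(L-L_0)_+^\ell$, with $L_0>0$. Now
$$
\Omega=\{E<E_0,\ L>L_0\},\qquad \mu=(E_0-E)^{k-1}(L-L_0)^\ell .
$$
It is assumed in [1] that $\partial_ET>0$ on $\overline\Omega$ and that $|\partial_LT|$ is sufficiently small. This implies

- **(B)** $\partial_ET+2r^2\partial_LT\neq0$ on $\overline\Omega$.

**Theorem B.** *Let $k>1$, $\ell>0$ and assume (B). For every integer $1\le N<k+\ell+\frac32$, and all $t\ge0$ and $r>0$,*
$$
|\rho_{\tilde f}|+|\partial_rU_{\tilde f}|\lesssim\|g_0\|_N\,\langle t\rangle^{-\min\{N,\,k,\,\ell+1\}}.
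$$
*If $g_0$ is supported in a compact set $K\subset\Omega$, the left side is at most $C_{N,K}\|g_0\|_N\langle t\rangle^{-N}$ for every $N\ge1$.*

### 1.3 Previous results and what is new

Rioseco and Sarbach [2] proved mixing without a rate. Chaturvedi and Luk [3, 4], and Moreno, Rioseco and Van Den Bosch [5], obtained rates for data or observables supported away from the elliptic point. For the Hamiltonian mean-field model, algebraic damping in the presence of an elliptic point was studied in [6] and proved in [7].

To my knowledge, the best previous result in the setting of Theorem A, and its only proof, is [1, Theorem 1.3]. That theorem consists of:

- the estimates (1) and (2);
- the estimate (3) with an extra factor $1+|\log|r-r_*||$;
- the estimate (4) for $k\ge\frac52$, with $\|g_0\|_4$ in place of $\|g_0\|_3$.

Theorem A therefore contains all of it.

In the radial case, [1, Theorem 1.7] gives the following rates for large $t$. The density decays like $t^{-1}\log t$. The force decays like $t^{-\min\{2,k,\ell+1\}}$, with an extra logarithm when $k\ge2$ and $\ell\ge1$. The force decays like $t^{-N}$ for $C^N$ data supported away from both the vacuum boundary and the elliptic points. Theorem B contains these statements: take $N=1$, $N=2$, and its last assertion.

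Hadžić and Schrecker [8] later used a Birkhoff normal form to obtain the force rate $t^{-\min\{N,k-1,\ell\}}$ in the radial case, for small steady states around a point mass. They also treat spatial derivatives and the full linearised equation, which we do not.

The main contribution here is the proof. Both [1] and [8] expand the datum and the Green's function in Fourier series in the angle variable. Each expansion is singular at the elliptic point, and much of the work goes into showing that the singularities cancel. Section 2 of [1] contains sixteen preparatory lemmas.

We stay in the variables $(r,w)$, where these singularities never appear. The proof uses three short lemmas. It needs no angle variable, Fourier series, normal form or expansion at the elliptic point, and no lemma of [1] or [8].

Several ingredients are borrowed. Rescaling a periodic flow to a circle action is classical in averaging theory; see for example [9]. Cutting off at scale $1/t$ is standard [10, Ch. VIII] and is used in [1], as is inverting $\mathcal D$ on data of mean zero. Integrating by parts in $L$ at fixed $(r,w)$ appears in [4] and, in other coordinates, in [1, 8].

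## 2. One oscillatory integral

Let $0<a\le a_0$, with $a_0$ fixed. No constant below depends on $a$. For $x\in(0,a)$ put $d=\min\{x,a-x\}$. For a smooth function $A(x)$ or $A(x,\tau)$ and a weight $m(x)>0$, write
$$
A=O_N(m)\quad\text{if}\quad|\partial_x^jA|\lesssim m\,d^{-j}\quad\text{for }0\le j\le N,\text{ uniformly in }\tau .
$$
Then $O_N(m_1)\,O_N(m_2)=O_N(m_1m_2)$. For real $\beta$ we have $x^\beta=O_N(x^\beta)$ and $(a-x)^\beta=O_N((a-x)^\beta)$. If $u=O_N(1)$ and $|u|\gtrsim1$, then $1/u=O_N(1)$.

One of $x$ and $a-x$ equals $d$, and the other lies in $[d,a_0]$. Hence
$$
x^{\alpha-1}(a-x)^{k-1}\lesssim d^{\sigma-1},\qquad\sigma=\min\{\alpha,\ k,\ \alpha+k-1\}.\tag{5}
$$

An *amplitude* is a smooth function $A(x,\tau)$ that is $1$-periodic with mean zero in $\tau$. Its primitive in $\tau$ with mean zero is
$$
PA(x,\tau)=\int_0^1s\,A(x,\tau+s)\,ds .
$$
The operator $P$ preserves each class $O_N(m)$. Given a smooth real phase $\psi(x)$, put
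$$
I_t(A)=\int_0^aA\big(x,t\psi(x)\big)\,dx .
$$

**Lemma 1.** *Let $N\ge1$, $\sigma>0$, $\sigma\ne N$, and $1/\psi'=O_N(1)$. Let $A$ be an amplitude with $|A|\lesssim d^{\sigma-1}$ and $PA=O_N(d^{\sigma-1})$. Both conditions hold if $A=O_N(d^{\sigma-1})$. Then*
$$
|I_t(A)|\lesssim\langle t\rangle^{-\min\{\sigma,N\}} .
$$

*Proof.* Since $d^{\sigma-1}$ is integrable, we may assume $t\ge1$. For an amplitude $B$, define the amplitude $\Lambda B=\partial_x(PB/\psi')$. The chain rule gives
$$
\frac{d}{dx}\left[\frac{PB(x,t\psi)}{\psi'}\right]=t\,B(x,t\psi)+(\Lambda B)(x,t\psi).\tag{6}
$$
So $I_t(B)=-t^{-1}I_t(\Lambda B)$ if $B$ vanishes near both endpoints.

Fix a smooth $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put $\chi(x)=\zeta(tx)\,\zeta(t(a-x))$. Then $\chi=0$ where $d\le1/t$, and $\chi=1$ where $d\ge2/t$. Also $\chi=O_N(1)$ uniformly in $t$.

We have $\Lambda(\chi A)=\partial_x(\chi\,PA/\psi')=O_{N-1}(d^{\sigma-2})$. Each further application of $\Lambda$ costs one derivative and one power of $d$. Therefore
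$$
\begin{aligned}
|I_t(A)|&\le|I_t((1-\chi)A)|+t^{-N}|I_t(\Lambda^N(\chi A))|\\
&\lesssim\int_{d\le2/t}d^{\sigma-1}\,dx+t^{-N}\int_{d\ge1/t}d^{\sigma-1-N}\,dx\ \lesssim\ t^{-\min\{\sigma,N\}}.\qquad\square
\end{aligned}
$$

Our amplitudes come from restricting functions to curves. Call a curve $z$ *admissible* if it is continuous on $[0,a)$, smooth on $(0,a)$, and $z'=O_2(x^{-1/2})$.

**Lemma 2.** *Let $z$ be admissible and $N\in\{1,2,3\}$. Let $F$ be smooth, and suppose that along $z$ we have $|D^jF|\lesssim1$ for $j\le\min\{N,2\}$. If $N=3$, suppose also that $|D^3F|\lesssim1/d$ along $z$. Then $(F\circ z)'=O_{N-1}(x^{-1/2})$. Consequently*
$$
F\circ z=F(z(0))+O_N(x^{1/2})=O_N(1).
$$

*Proof.* The first three derivatives of $F\circ z$ are
$$
DF\,z',\qquad D^2F(z',z')+DF\,z'',\qquad D^3F(z',z',z')+3D^2F(z',z'')+DF\,z''' .
$$
Since $d\le x\le a_0$, the $j$-th is $\lesssim x^{-1/2}d^{1-j}\le x^{1/2}d^{-j}$ for $j\le N$. Integrating the first gives $|F(z(x))-F(z(0))|\lesssim x^{1/2}$. $\square$

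## 3. The periodic profile

We may assume $g_0\in C^\infty(\overline\Omega)$. Indeed, $\Omega$ is a bounded Lipschitz domain, so extension and mollification give smooth $g_n\to g_0$ uniformly with $\|g_n\|_N\lesssim\|g_0\|_N$. The integral $\int\mu\,dw=c(E_0-\Psi)_+^{k-1/2}$ is bounded, so $\rho$, $U$ and $\partial_rU$ converge uniformly. Bounds on their time derivatives pass to the limit as bounds on difference quotients. For merely Lipschitz $g_0$, $\partial_t\rho_f$ is understood as a weak derivative.

Subtract a constant from $\Psi$ and $E_0$ so that $\Psi(r_*)=0$. Write $z=(r,w)$ and $\omega=1/T$. Let $\Phi_\tau$ be the flow on $\Omega$ of the vector field
$$
X=T(E)\,\big(-w,\ \Psi'(r)\big).
$$
It runs backwards once around each orbit in unit time, so $\Phi_{\tau+1}=\Phi_\tau$. Define the *profile*
$$
G(z,\tau)=g_0(\Phi_\tau z)-\int_0^1g_0(\Phi_sz)\,ds .
$$
It is $1$-periodic with mean zero in $\tau$. Solving along characteristics gives
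$$
\boxed{\ \tilde f(t,z)=\mu\;G\big(z,\,t\,\omega(E)\big).\ }\tag{7}
$$
The next lemma shows that $G$ has no singularity at the elliptic point.

**Lemma 3.** *Let $b=\sqrt{2E_0}$.*

*(i) There is an increasing $C^3$ diffeomorphism $q:[-b,b]\to[R_-,R_+]$, smooth in the interior, with $\Psi(q(\xi))=\xi^2/2$. It satisfies $|q^{(3+j)}(\xi)|\lesssim(E_0-\xi^2/2)^{-j}$ for $j=1,2$.*

*(ii) $T\in C^2[0,E_0]\cap C^\infty[0,E_0)$ is positive, and $|T^{(2+j)}|\lesssim(E_0-E)^{-j}$ for $j=1,2$.*

*(iii) $G$ is smooth on $\Omega\times\mathbb R$, and*
$$
|\partial_\tau G|\lesssim\|g_0\|_1,\qquad|D_z^jG|\lesssim\|g_0\|_j\quad(j\le2),\qquad|D_z^3G|\lesssim\frac{\|g_0\|_3}{E_0-E}.
$$

*Proof.* (i) Let $q$ be the inverse of
$$
\xi(r)=\operatorname{sgn}(r-r_*)\sqrt{2\Psi(r)}=(r-r_*)\Big(2\int_0^1(1-s)\,\Psi''(r_*+s(r-r_*))\,ds\Big)^{1/2}.
$$
By the second formula, $\xi$ is smooth near $r_*$ and $\xi'(r_*)>0$. Elsewhere $\xi$ is as regular as $\Psi$, and $\xi'=\Psi'/\xi>0$. Near the endpoints, differentiating $\Psi'(q)\,q'=\xi$ gives
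$$
|q^{(4)}|\lesssim1+|\Psi^{(4)}(q)|,\qquad|q^{(5)}|\lesssim1+|\Psi^{(4)}(q)|+|\Psi^{(5)}(q)| .
$$
Now use (A2).

(ii) Put $\lambda=\sqrt{2E}$ and substitute $r=q(\lambda\cos\beta)$:
$$
T(E)=2\int_{\Psi<E}\frac{dr}{\sqrt{2E-2\Psi(r)}}=2\int_0^\pi q'(\lambda\cos\beta)\,d\beta.\tag{8}
$$
The right side is a smooth even function of $\lambda\in(-b,b)$. The operator $d/dE=\lambda^{-1}d/d\lambda$ preserves smooth even functions $F$, because $F'(\lambda)/\lambda=\int_0^1F''(s\lambda)\,ds$. Thus $T$ is smooth up to $E=0$ (compare Whitney [11]). Near $E_0$, differentiate (8) under the integral and use (i), noting that $E_0-\frac12\lambda^2\cos^2\beta\ge E_0-E$.

(iii) By (ii) and (A2), $X$ is smooth on $\Omega$ and bounded together with its first two derivatives. Moreover $|D^3X|\lesssim(E_0-E)^{-1}$, and this bound is constant along orbits.

The derivatives $Y_j=D_z^j\Phi_\tau$ solve $\partial_\tau Y_j=DX\,Y_j+S_j$, where
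$$
S_1=0,\qquad|S_2|\lesssim|Y_1|^2,\qquad|S_3|\lesssim|Y_1||Y_2|+(E_0-E)^{-1}|Y_1|^3 .
$$
By periodicity we need only $0\le\tau\le1$. Gronwall's inequality gives $|Y_1|+|Y_2|\lesssim1$ and $|Y_3|\lesssim(E_0-E)^{-1}$. The bounds on $G$ follow by the chain rule. $\square$

**The fields as velocity integrals.** Put
$$
h(t,z)=\mu\,T(E)\,(PG)\big(z,t\omega(E)\big).
$$
Then $\partial_th=\tilde f$. Since $PG(z,\tau)=PG(\Phi_\tau z,0)$, the function $h$ also solves the transport equation.

For $u\in\{\tilde f,h\}$ let $J_u(t,R)=\int w\,u(t,R,w)\,dw$. The Poisson equation and the divergence theorem give
$$
R^2\,\partial_rU_u(t,R)=4\pi^2\iint_{r<R}u\,dr\,dw,\qquad\partial_t\iint_{r<R}u\,dr\,dw=-J_u(t,R).
$$
To justify the second identity, first multiply $\mu$ by a smooth cutoff in $E$ that vanishes near $E_0$. Then remove the cutoff by dominated convergence, using $|u|+|\partial_tu|\lesssim\mu$. Since $\bar f$ is stationary, we obtain at radius $R$
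$$
\partial_t\partial_rU_f=-\frac{4\pi^2}{R^2}J_{\tilde f},\qquad
\partial_rU_{\tilde f}=-\frac{4\pi^2}{R^2}J_h,\qquad
\partial_tU_f=4\pi^2\int_R^\infty\frac{J_{\tilde f}(t,r)}{r^2}\,dr.\tag{9}
$$

## 4. Proof of Theorem A

The density and the currents vanish for $R\notin(R_-,R_+)$. Fix $R\in(R_-,R_+)$ and set
$$
a=E_0-\Psi(R),\qquad E=\Psi(R)+x,\qquad\psi(x)=\omega(\Psi(R)+x).
$$
Then $\mu=(a-x)^{k-1}$ and $E_0-E\ge d$. By Lemma 3(ii) and (A3), the functions $T$, $\psi$ and $1/\psi'=-T^2/T'$ are $O_3(1)$, uniformly in $R$.

The three steps below use $N=1,2,3$ respectively. In each we normalise $\|g_0\|_N=1$. If $z(x)$ is an admissible curve with $z(0)=(R,0)$ and energy $\Psi(R)+x$, then Lemmas 2 and 3(iii) give
$$
G(z(x),\tau)=G\big((R,0),\tau\big)+O_N(x^{1/2})=O_N(1).\tag{10}
$$

**Step 1: the density.** Take $z_\pm(x)=(R,\pm\sqrt{2x})$. By (7) and (10),
$$
\int\tilde f(t,R,w)\,dw=I_t(A),\qquad A=\frac{\mu}{\sqrt{2x}}\big[G(z_+,\tau)+G(z_-,\tau)\big]=O_1(\mu\,x^{-1/2}).
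$$
Apply (5) with $\alpha=\frac12$ and Lemma 1, with $\sigma=\min\{\frac12,k-\frac12\}\in(0,1)$. This bounds $\rho_{\tilde f}$.

The time derivative is $I_t(\psi\,\partial_\tau A)$. Here $|\psi\,\partial_\tau A|\lesssim\mu x^{-1/2}$ by Lemma 3(iii), and $P(\psi\,\partial_\tau A)=\psi A=O_1(\mu x^{-1/2})$. So Lemma 1 applies again. This proves (1).

**Step 2: the force.** Use the same curves. The constant terms in (10) now cancel:
$$
J_{\tilde f}(t,R)=I_t(A),\qquad A=\mu\,\big[G(z_+,\tau)-G(z_-,\tau)\big]=O_2(\mu\,x^{1/2}).
$$
Likewise $J_h=I_t(T\,PA)$, with $T\,PA=O_2(\mu x^{1/2})$. Apply (5) with $\alpha=\frac32$ and Lemma 1, with $\sigma=\min\{\frac32,k\}<2$. By (9), this proves (2).

**Step 3: the potential.** Define
$$
K_+(R)=\int_R^\infty\frac{J_{\tilde f}}{r^2}\,dr\quad(R\ge r_*),\qquad K_-(R)=\int_0^R\frac{J_{\tilde f}}{r^2}\,dr\quad(R\le r_*).
$$
Both vanish when $R\notin(R_-,R_+)$. By (9),
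$$
\frac{\partial_tU_f(t,R)}{4\pi^2}=\begin{cases}K_+(R),&R\ge r_*,\\ K_+(r_*)+K_-(r_*)-K_-(R),&R<r_*.\end{cases}
$$
It suffices to estimate $K_+$. The argument for $K_-$ is the same with $q(-\xi)$ and $q'(-\xi)$ in place of $q(\xi)$ and $q'(\xi)$.

Parametrise the upper and lower halves of $\Omega\cap\{r>R\}$ by $(x,s)\in(0,a)\times(0,1)$ through
$$
\xi=\sqrt{2\Psi(R)+2sx},\qquad z_\pm=\Big(q(\xi),\ \pm\sqrt{2(1-s)x}\Big).
$$
These points have energy $\Psi(R)+x$, and $z_\pm=(R,0)$ at $x=0$. Also
$$
|w|\,dw\,dr=dE\,dr=q'(\xi)\,\frac x\xi\,ds\,dx .
$$
Hence
$$
K_+(R)=\int_0^1I_t(A_s)\,ds,\qquad A_s=\mu\,\frac x\xi\,\frac{q'(\xi)}{q(\xi)^2}\,\big[G(z_+,\tau)-G(z_-,\tau)\big].
$$

We bound the factors at fixed $s$, uniformly in $s$ and $R$.

- Since $\partial_x\xi=s/\xi$ and $s/\xi^2\le1/(2x)$, we have $\xi^{-1}=O_3(\xi^{-1})$, and $x\mapsto\xi$ is admissible.
- Since $E_0-\xi^2/2\ge a-x\ge d$, Lemmas 2 and 3(i) apply to $F=q$ and to $F=q'/q^2$. So $z_\pm$ are admissible and $(q'/q^2)(\xi)=O_3(1)$.
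- By (10), the bracket is $O_3(x^{1/2})$.

Thus
$$
A_s=O_3\big(\mu\,x^{3/2}\,\xi^{-1}\big).
$$

Using $\xi\ge\sqrt{2sx}$, we get $A_s=s^{-1/2}O_3(\mu x)$. Apply (5) with $\alpha=2$ and Lemma 1, then integrate in $s$. This proves (3).

If $R>r_*$, we may instead use $\xi\ge q^{-1}(R)\gtrsim R-r_*$. This gives $A_s=(R-r_*)^{-1}O_3(\mu x^{3/2})$. Apply (5) with $\alpha=\frac52$ and Lemma 1. This proves (4). $\blacksquare$

## 5. Proof of Theorem B

**The profile.** Here $(R_-,R_+)=\{\Psi_{L_0}<E_0\}$, and the steady Poisson equation is
$$
\Delta U_0=c\,r^{2\ell}(E_0-\Psi_{L_0})_+^{k+\ell+3/2}.
$$
So $\Psi_L$ is smooth on $(R_-,R_+)$, and belongs to $C^{N+2}(0,\infty)$ whenever $N<k+\ell+\frac32$.

As before, $r^2\Psi_L'$ has positive derivative. Hence $\Psi_L$ has a single critical point $r_L$, a nondegenerate minimum. For every $L$ occurring in $\overline\Omega$ we have $r_L\in(R_-,R_+)$. This is clear for $L=L_0$. For $L>L_0$ it follows from $\Psi_{L_0}(r_L)<\Psi_L(r_L)\le E_0$. In particular, $r_L$ is smooth in $L$.

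Apply the construction of $q$ and formula (8) to $\Psi_L-\Psi_L(r_L)$, with $L$ as a parameter. The function $q(\xi,L)$ is jointly $C^{N+2}$, and smooth wherever $q\in(R_-,R_+)$. The evenness argument of Lemma 3(ii) then shows that $T$, as a function of $z=(r,w,L)$, lies in $C^{N+1}(\overline\Omega)\cap C^\infty(\Omega)$.

The vector field $X=T\,(-w,\Psi_L',0)$ has the same regularity. By Gronwall's inequality, the profile satisfies $|D_z^jG|\lesssim\|g_0\|_N$ for $j\le N$.

The two boundary surfaces of $\Omega$ meet transversally, so $\Omega$ is Lipschitz and we may again take $g_0$ smooth with $\|g_0\|_N=1$. Formulas (7) and (9) remain valid, with an additional integration in $L$ in (9). Since $w$ is bounded, it suffices to bound $\int\tilde f\,dL$ and $\int h\,dL$ uniformly in $(r,w)$.

**The integral in $L$.** Fix $(r,w)$ and put
$$
x=L-L_0,\qquad a=2r^2\big(E_0-\Psi_{L_0}(r)-\tfrac12w^2\big),\qquad\psi(x)=\omega(E,L).
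$$
We may assume $a>0$. Then $E_0-E=(a-x)/(2r^2)$, and
$$
\psi'=-\frac{\partial_ET+2r^2\partial_LT}{2r^2T^2}.
$$
By (B), $1/\psi'$ has bounded derivatives up to order $N$.

Both integrals have the form $I_t(mB)$, where $m=x^\ell(a-x)^{k-1}$. The amplitude $B$ is $(2r^2)^{1-k}G$ or $(2r^2)^{1-k}T\,PG$, and has bounded $x$-derivatives up to order $N$. By (5),
$$
mB=O_N(d^{\sigma-1}),\qquad\sigma=\min\{k,\ell+1\}.
$$
If $\sigma\ne N$, Lemma 1 gives the claimed rate.

If $\sigma=N$, both exponents in $m$ are at least $N-1$. Then $m^{(j)}$ vanishes at both endpoints for $j\le N-2$, while $|m^{(N-1)}|\lesssim1$ and $\|m^{(N)}\|_{L^1}\lesssim1$. Use (6) $N$ times without a cutoff. Only the last step has boundary terms. Those terms and the remaining integral are $O(t^{-N})$.

Finally, suppose $g_0$ is supported in a compact set $K\subset\Omega$. The orbits through $K$ fill a compact subset of $\Omega$, near which $\mu$, $T$ and $X$ are smooth. So $mB$ vanishes near both endpoints, and
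$$
I_t(mB)=(-t)^{-N}I_t\big(\Lambda^N(mB)\big)=O(t^{-N})
$$
for every $N$. $\blacksquare$

## 6. Sharpness

Remark 1.4 of [1] suggests that the rate $t^{-3/2}$ is optimal. Formula (7) confirms this, and also shows that $t^{-1/2}$ is optimal in (1).

Fix $R\in(r_*,R_+)$ and $\chi\in C_c^\infty(0,E_0)$ with $\chi(\Psi(R))=1$. Define a smooth function $u$ on $\Omega\setminus\{(r_*,0)\}$ by $u(\Phi_\tau(r,0))=e^{2\pi i\tau}$ for $r>r_*$. Take $f_0=\chi(E)u$. Then
$$
\bar f=0,\qquad f=\chi u\,e^{2\pi it\omega},\qquad h=\frac{Tf}{2\pi i}.
$$
At $(R,0)$ we have $u=1$. Also $\partial_wu=2\pi i/(T\Psi'(R))\ne0$ there, because $X\cdot\nabla u=2\pi iu$. One integration by parts gives
$$
J_h(t,R)=\frac1{4\pi^2t}\int\partial_w\Big(\frac{T\chi u}{\omega'}\Big)\,e^{2\pi it\omega}\,dw .
$$
The phase $\omega(\Psi(R)+w^2/2)$ has a single critical point, $w=0$, and it is nondegenerate. Neither $\chi u$ nor $\partial_w(T\chi u/\omega')$ vanishes there. The leading term of stationary phase [10, Ch. VIII] therefore gives
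$$
|\rho_f(t,R)|\sim c_1t^{-1/2},\qquad|\partial_rU_f(t,R)|\sim c_2t^{-3/2},\qquad c_1,c_2>0 .
$$
Taking real and imaginary parts shows that neither exponent can be improved, even for real, smooth, compactly supported data.
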